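\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\DD}{\mathbb D}
\newcommand{\pD}{{}^pD}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
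\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dG}{\check G}
\newcommand{\dB}{\check B}
\newcommand{\dT}{\check T}
\newcommand{\dP}{\check P}
\newcommand{\dU}{\check U}
\newcommand{\drho}{\check\rho}
\newcommand{\vp}{\varpi}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{The geometric Casselman--Shalika formula\\ on unions of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the cohomology attached to the exponential sums of Frenkel,
Gaitsgory, Kazhdan and Vilonen when the Schubert variety is replaced by any
locally closed union of orbits. For a family of open sets that includes every
single orbit, we also do so with integral and modular coefficients, at every
prime other than the characteristic. The tools are the equivariant Satake
equivalence of Bezrukavnikov and Finkelberg and the central sheaves of
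Gaitsgory.
\end{abstract}

\section{The statement}

Let $G$ be a pinned split reductive group over $k=\mathbb F_q$, with Borel
subgroup $TN$, Weyl group $W$ and half-sum of positive roots $\rho$. Write
$LG\supset K=L^+G$ for its loop and arc groups in a variable $\vp$, and
$X=LG/K$. A dominant coweight $\lambda$ defines the orbit
$X_\lambda=K\vp^\lambda$. Its closure $\bar X_\lambda$ is the union of the
$X_\kappa$ with $\kappa\le\lambda$. An arbitrary coweight $\nu$ defines the
orbit $S_\nu=LN\vp^\nu$. Cohomology is always taken over $\bar k$.

Let $\ell$ be a prime not dividing $q$. The coefficient ring $\Lambda$ will be
$\Ql$, a finite extension of $\mathbb Q_\ell$, the ring of integers of such an
extension, or its residue field. Fix a nontrivial character
$\psi:k\to\Lambda^\times$, with Artin--Schreier sheaf $\cL_\psi$. When
$\mu+\nu$ is dominant, the formula
\[
h_\mu(n\vp^\nu)=\sum_{\alpha\text{ simple}}
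\operatorname{res}\bigl(\vp^{\pair\alpha\mu}n_\alpha\,d\vp\bigr)
\]
defines a function on $S_\nu$. Put $\cL_\mu=h_\mu^*\cL_\psi$. In the statements
below, $\lambda$, $\mu$ and $\mu+\nu$ are dominant.

Let $\dG$ be the dual group over $\Lambda$, and $\dB=\dT\dU$ its
\emph{negative} Borel subgroup. A \emph{lattice} is a representation on a free
$\Lambda$-module of finite rank. Let
$V_\lambda=\operatorname{Ind}_{\dB}^{\dG}\lambda$, and let $V_\lambda^!$ be the
Weyl module. Write $V\mapsto\cS(V)$ for the Satake equivalence \cite{MV}, $\DD$
for Verdier duality, and $\cA_\lambda=\DD\cS(V_\lambda)$. For $\Lambda=\Ql$,
this is the intersection complex of $\bar X_\lambda$, which we make pure of
weight zero by choosing $q^{1/2}$.

The case $\mu=0$ of the next theorem was conjectured in \cite{FGKV}. It was
proved by Ng\^o for $\GL_n$ \cite{Ngo}, and by Ng\^o and Polo for all $G$
\cite{NP}. The statement for all $\mu$ is due to Frenkel, Gaitsgory and Vilonen
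\cite{FGV}.

\begin{theorem}\label{old}
For $\Lambda=\Ql$,
\[
\RG_c(S_\nu\cap\bar X_\lambda,\cA_\lambda\otimes\cL_\mu)\simeq
\Hom_{\dG}(V_\mu\otimes V_\lambda,V_{\mu+\nu})
[-2\pair\rho\nu](-\pair\rho\nu).
\]
\end{theorem}

There are now versions of this result with integral and modular coefficients
\cite{BGMRR}, in mixed characteristic \cite{ILZ}, for motives \cite{CHS} and for
Betti sheaves \cite{Sa}. They concern perverse sheaves on the whole Schubert
variety, where the contributions of the orbits largely cancel one another. We
determine the cohomology over an arbitrary locally closed union of orbits.

Let $R$ be the graded ring of polynomial functions on
$\check{\mathfrak g}=\operatorname{Lie}\dG$. For a closed union of orbits
$Z\subset\bar X_\lambda$, let $M(Z)\subset V_\lambda\otimes R$ consist of the
polynomial maps $f:\check{\mathfrak g}\to V_\lambda$ such that
\[
g^{-1}f(\operatorname{Ad}(g)x)\in\bigoplus_{\vp^\gamma\in Z}V_\lambda(\gamma)
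\qquad\text{for all }g\in\dG,\ x\in\operatorname{Lie}\dT .
\]
Here $V(\gamma)$ denotes a weight space. This is a graded $\dG$-equivariant
$R$-module.

\begin{theorem}\label{tor}
Let $\Lambda=\Ql$. Let $Z'\subset Z\subset\bar X_\lambda$ be closed unions of
orbits, and put $Y=Z\smallsetminus Z'$ and $M=M(Z)/M(Z')$. For every $i$ there
is an isomorphism of Frobenius modules
\[
H_c^{2\pair\rho\nu-i}(S_\nu\cap Y,\cA_\lambda\otimes\cL_\mu)\simeq
\bigoplus_{2m-j=i}
\Hom_{\dG}\bigl(V_\mu\otimes\Tor_j^R(M,\Lambda)_m,\,V_{\mu+\nu}\bigr)
(m-\pair\rho\nu).
\]
In particular, Frobenius acts semisimply.
\end{theorem}

Theorem \ref{old} is the case where $M$ is the free module
$V_\lambda\otimes R$.

For the following open sets we have a formula with arbitrary coefficients. Let
$J$ be a set of simple roots containing
$J_\lambda=\{\alpha\text{ simple}:\pair\alpha\lambda=0\}$, and put
\[
X_\lambda^J=\bigcup_{\kappa\text{ dominant},\ \lambda-\kappa\in\mathbb NJ^\vee}
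X_\kappa .
\]
This is open in $\bar X_\lambda$. It is the single orbit $X_\lambda$ if
$J=J_\lambda$, and it is $\bar X_\lambda$ if $J$ contains every simple root.
Let $\dP_J\supset\dB$ be the parabolic subgroup of type $J$. It acts by
conjugation on its unipotent radical $\dU_J$, whose unit section we call $e$.
If $V$ is a $\dG$-lattice with all weights $\le\lambda$, then
\[
V^J=\bigoplus_{\lambda-\gamma\in\mathbb NJ^\vee}V(\gamma)
\]
is a quotient $\dP_J$-module of $V$.

\begin{theorem}\label{main}
Let $\Lambda$ be any of the above rings, and let $J$ and $V$ be as above. The
$i$-th cohomology of the derived $\Lambda$-dual of
\[
\RG_c\bigl(S_\nu\cap X_\lambda^J,\ \DD\cS(V)\otimes\cL_\mu\bigr)[2\pair\rho\nu]
\]
is isomorphic to the following group of extensions of equivariant coherent
sheaves:
\[
\Ext^i_{\dU_J/\dP_J}\bigl(e_*V^!_{\mu+\nu},\ e_*(V_\mu\otimes V^J)\bigr).
\]
\end{theorem}

Bad primes and torsion primes are allowed. Taking $V=V_\lambda$ gives
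$\cA_\lambda$. Over a field, taking $V$ simple gives the intersection complex.

\begin{corollary}\label{dolb}
Let $\mathcal V^J$ be the vector bundle on $\dG/\dP_J$ with fibre $V^J$. If
$G=\GL_n$, or if $\Lambda\supset\mathbb Q$, the group in Theorem \ref{main} is
\[
\bigoplus_a\Ext_{\dG}^{i-a}\bigl(V^!_{\mu+\nu},\
V_\mu\otimes\RG(\dG/\dP_J,\Omega^a\otimes\mathcal V^J)\bigr).
\]
In particular, for $\Lambda=\Ql$,
\[
H_c^{2\pair\rho{\lambda+\nu}-i}(S_\nu\cap X_\lambda,\cL_\mu)\simeq
\bigoplus_{a+b=i}\Hom_{\dG}\bigl(V_\mu\otimes
H^b(\dG/\dP_{J_\lambda},\Omega^a(\lambda)),\,V_{\mu+\nu}\bigr).
\]
\end{corollary}

The term $i=0$ of the last formula is the multiplicity space of Theorem
\ref{old}. For $\GL_2$, $\lambda=(2,0)$, $\nu=(1,1)$ and $\mu=0$, the term
$i=1$ matches $H^1_c(\Gm,\cL_\psi)$ with the dual of
$H^0(\mathbb P^1,\Omega^1(2))$. Without the character, the top cohomology of
$S_\nu\cap X_\lambda$ is computed in \cite{MV}, and its Hodge--Euler
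characteristic is given by Hall--Littlewood polynomials (see \cite{Vi}). We do
not obtain an integral formula for general $Y$.

The proofs go as follows. For Theorem \ref{tor}, we lift a minimal free
resolution of $M$ to the equivariant derived category of $X$ and apply Theorem
\ref{old} to each term. Weights rule out any cancellation. This is Section 2.
It rests on \cite{BF}; the costalks involved are also described in dual terms
by Ginzburg and Riche \cite{GR}.

For Theorem \ref{main}, Section 3 expresses the cohomology through morphisms of
Iwahori--Whittaker sheaves, using \cite{BGMRR}. Section 4 constructs a functor
from coherent sheaves on $\dU/\dB$ to sheaves on the affine flag variety. The
construction is that of Arkhipov and Bezrukavnikov \cite{AB}, with the unipotent
group in place of its Lie algebra as in \cite{BRR,BR}. In Section 5 we descend
this functor to the partial affine flag variety of type $J$, and show that it
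preserves extensions into sheaves supported at $e$. Related equivalences are
known in characteristic zero \cite{AB,CD,Pr}, under restrictions on $\ell$
\cite{BR}, and integrally in the monodromic Betti setting at Iwahori level
\cite{DT}. We prove directly what we need, for all $\ell$ and all $J$. Section 6
identifies the image of $e_*V^J$ with a direct image from an open set lying over
$X_\lambda^J$.

\section{Study of $M(Z)$}

Here $\Lambda=\Ql$, and $\Hom^\bullet$ is taken in the $K$-equivariant derived
category over $\bar k$. Put $R_0=R^{\dG}=H^\bullet_K(\mathrm{pt})$. By
\cite[Theorem 4 and \S6]{BF} there are isomorphisms
\begin{equation}\label{bf}
\Hom^{2m}(\cS(V),\cS(V'))=\Hom_{\dG}(V,V'\otimes R_m),
\end{equation}
compatible with composition and with the action of $R_0$. Frobenius acts on this
space by $q^m$, and the odd degrees vanish.

For a locally closed union of orbits $i_Y:Y\to\bar X_\lambda$, put
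\[
\cF_Y=i_{Y*}i_Y^!\cA_\lambda,\qquad E_Y(V)=\Hom^\bullet(\cS(V),\cF_Y).
\]

\begin{lemma}\label{module}
For $Y=Z\smallsetminus Z'$, the isomorphism \eqref{bf} induces
$E_Y(V)=\Hom_{\dG}(V,M(Z)/M(Z'))$.
\end{lemma}

\begin{proof}
The stalks and costalks of $\cS(V)$ on $X_\kappa$ lie in degrees congruent to
$2\pair\rho\kappa$ modulo $2$, and have total dimension $\dim V(\kappa)$
\cite{Lu1}. The ring $H_K^\bullet(X_\kappa)$ is even, and free of rank
$|W\kappa|$ over $R_0$. By induction on the number of orbits, $E_Y(V)$ is
therefore even, and free over $R_0$ of rank
\[
\sum_{\vp^\gamma\in Y}\dim V(\gamma)\dim V_\lambda(\gamma).
\]
It follows that $0\to E_{Z'}(V)\to E_Z(V)\to E_Y(V)\to0$ is exact. So it is
enough to show that the submodules $E_Z(V)$ and $\Hom_{\dG}(V,M(Z))$ of
$E=E_{\bar X_\lambda}(V)$ coincide.

Both have torsion-free quotient over $R_0$. Both contain the submodule $E'$
spanned by the morphisms that factor through a shift of some $\cS(V_\kappa)$
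with $X_\kappa\subset Z$. Let $Q$ be the function field of
$\operatorname{Lie}\dT$. Restriction to regular elements of
$\operatorname{Lie}\dT$ gives
\[
E\otimes_{R_0}Q=\bigoplus_\gamma\Hom(V(\gamma),V_\lambda(\gamma))\otimes Q,
\]
compatibly with composition. The $\gamma$ with $\vp^\gamma\in Z$ are exactly the
weights of the $V_\kappa$ with $X_\kappa\subset Z$. Hence $E'$ and
$\Hom_{\dG}(V,M(Z))$ both span the sum of the corresponding blocks. The three
modules thus have the same rank, and the two to be compared are both the
saturation of $E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tor}]
Put $T_{j,m}=\Tor_j^R(M,\Lambda)_m$. The minimal equivariant graded free
resolution of $M$ is finite, with terms $\bigoplus_mT_{j,m}\otimes R(-m)$. Let
$M_j$ be its syzygy modules, with $M_0=M$. Starting from $\cF_0=\cF_Y$, we
construct triangles defined over $k$,
\[
\cF_{j+1}\to\cP_j\to\cF_j,\qquad \cP_j=\bigoplus_m\cS(T_{j,m})[-2m](-m),
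\]
such that $\Hom^\bullet(\cS(V),\cF_j)=\Hom_{\dG}(V,M_j)$ compatibly with
composition, with Frobenius acting by $q^m$ in degree $2m$.

Given $\cF_j$, the generators of $M_j$ define a Frobenius-invariant morphism
$\cP_j\to\cF_j$. It comes from a morphism over $k$ \cite[5.1.2]{BBD}. It is
surjective on every $\Hom^\bullet(\cS(V),-)$, so its fibre $\cF_{j+1}$ has the
required properties. Once $M_j=0$ we have $\cF_j=0$, since the $\cS(V)$ generate
the category.

Now apply the cohomological functor
\[
t^i(\cF)=\bigl(H_c^{2\pair\rho\nu-i}(S_\nu,\DD\cF\otimes\cL_\mu)
(\pair\rho\nu)\bigr)^*.
\]
By Theorem \ref{old}, we obtain a spectral sequence converging to
$t^\bullet(\cF_Y)$ whose first page consists of the spaces
$t^0(\cS(T_{j,m}))(-m)$, in total degree $2m-j$. Frobenius acts on such a term
by $q^m$, so all differentials preserve $m$. The differential $d_r$ lowers $j$
by $r$ and raises the total degree by $1$, so it vanishes for $r>1$. The
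differential $d_1$ is induced by the constant component $T_{j,m}\to T_{j-1,m}$
of the resolution, which is zero by minimality.

For fixed $i$, distinct terms have distinct Frobenius eigenvalues, so the
filtration on $t^i(\cF_Y)$ splits. Since $\DD\cF_Y=i_{Y!}i_Y^*\cA_\lambda$, the
theorem follows by dualizing.
\end{proof}

\section{Study of the Whittaker sheaves}

From now on we work over $\bar k$ with general $\Lambda$. The case of $\Ql$
follows from that of its finite subextensions.

We may assume that $G$ is adjoint. Indeed, both sides of Theorem \ref{main}
vanish unless $\lambda-\nu$ lies in the coroot lattice. In that case the
$\Ext$ group depends only on $\dP_J$ modulo the centre of $\dG$. On the other
side, each component of $X$ maps by a universal homeomorphism onto a component
of the Grassmannian of $G_{\rm ad}$. The half-sum $\drho$ of the positive
coroots is now a coweight.

Let $I\subset K$ be the inverse image of the Borel subgroup opposite to $TN$, and
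let $I^+$ be the inverse image of $N$. Put $\Fl=LG/I$. The projection
$\pi:\Fl\to X$ has relative dimension $r=\dim N$. Let $\omega$ be the dualizing
complex of $K/I\subset\Fl$. We write $*$ for convolution over $I$ or over $K$,
according as the left factor lives on $\Fl$ or on $X$. Thus
$\pi^!\cG=\cG*\omega$.

A complex is \emph{Whittaker} if it is equivariant for $I^+$ against the
pull-back of $\cL_\psi$ by $I^+\to N\xrightarrow{\sum n_\alpha}\mathbb G_a$. We
use the following known facts.

\begin{itemize}
\item[(A)] \cite[\S3]{BGMRR} The $I^+$-orbits in $X$ that carry a nonzero
Whittaker sheaf are the affine spaces $Y_\kappa=L^+N\vp^{\kappa+\drho}$, for
$\kappa$ dominant. They have dimension $d_\kappa=2\pair\rho{\kappa+\drho}$. Let
$\cW_\kappa^!$ and $\cW_\kappa^*$ be the $!$- and $*$-extensions of
$\cL_{-\drho}[d_\kappa]$ from $Y_\kappa$, and put $\cW=\cW_0^!=\cW_0^*$. Then
\[
\cW*\cS(V_\kappa^!)\simeq\cW_\kappa^!,\qquad
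\cW*\cS(V_\kappa)\simeq\cW_\kappa^*.
\]

\item[(B)] \cite{AB,AR} Let $\Delta_x$ and $\nabla_x$ be the standard and
costandard perverse sheaves of the cell $\Fl_x=IxI/I$, of dimension $l(x)$, and
let $\delta$ be the unit. Each family is multiplicative when lengths add, and
$\Delta_x*\nabla_{x^{-1}}\simeq\delta$. Convolution with $\nabla_x$ is right
t-exact. The Wakimoto sheaves $\Theta_\gamma$ are perverse, supported on the
closure of $\Fl_{\vp^\gamma}$, and satisfy
$\Theta_\gamma*\Theta_{\gamma'}\simeq\Theta_{\gamma+\gamma'}$. They equal
$\nabla_{\vp^\gamma}$ for $\gamma$ dominant, and $\Delta_{\vp^\gamma}$ for
$\gamma$ antidominant.

\item[(C)] \cite{AB,AR,BRR} In each $K$-orbit of $\Fl$, only the open
$I^+$-orbit carries a nonzero Whittaker sheaf. The perverse Whittaker sheaf
$\Xi$ of rank one on $K/I$ is clean, and $\Xi*-$ is t-exact. The objects
$\Xi*\Delta_x$ and $\Xi*\nabla_x$ are the standard and costandard Whittaker
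sheaves of the open orbit in $KxI/I$.
\end{itemize}

Put $\Xi_\gamma=\Xi*\Theta_{\gamma-\drho}$. Translating both indices far into
the dominant chamber and comparing supports gives
\begin{equation}\label{orth}
\Hom^\bullet(\Xi_\gamma,\Xi_\gamma)=\Lambda,\qquad
\Hom^\bullet(\Xi_\gamma,\Xi_{\gamma'})=0\ \text{ unless }\gamma'\le\gamma .
\end{equation}
The vanishing also holds for the $\Theta_\gamma$. If $\gamma$ is regular and
antidominant, $\pi$ maps $K\vp^\gamma I/I$ isomorphically onto its image.
Hence, for $\kappa$ dominant,
\begin{equation}\label{push}
\pi_!\Xi_{-\kappa}\simeq\cW^!_{-w_0\kappa}\simeq\cW*\cS((V_\kappa)^*).
\end{equation}

\begin{lemma}\label{integral}
For every $K$-equivariant constructible complex $\cF$ on $X$, the dual of
$\RG_c(S_\nu,\DD\cF\otimes\cL_\mu)[2\pair\rho\nu]$ is
$\mathrm R\!\Hom(\cW^!_{\mu+\nu},\cW_\mu^**\cF)$.
\end{lemma}

\begin{proof}
Put $\cG=\DD(\cW_\mu^**\cF)$. We compute
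$C=\RG_c(S_{\mu+\nu+\drho},\cG\otimes\cL_{-\drho})$ in two ways.

The stalks of $\cG$ vanish outside the orbits $Y_\kappa\subset S_{\kappa+\drho}$.
So $C=\RG_c(X,\cG\otimes\cW^!_{\mu+\nu})[-d_{\mu+\nu}]$, whose dual is
$\mathrm R\!\Hom(\cW^!_{\mu+\nu},\cW_\mu^**\cF)[d_{\mu+\nu}]$.

Next choose a section $y\mapsto n_y$ of $L^+N\to Y_\mu$. Then $\cG$ is the
$!$-image of $\cL_{-\drho}^{-1}[d_\mu]\boxtimes\DD\cF$ under
\[
Y_\mu\times X\to X,\qquad(y,x)\mapsto n_y\vp^{\mu+\drho}x .
\]
The inverse image of $S_{\mu+\nu+\drho}$ is $Y_\mu\times S_\nu$, and
$h_{-\drho}$ pulls back to $h_{-\drho}(y)+h_\mu(x)$. Hence
$C=\RG_c(S_\nu,\DD\cF\otimes\cL_\mu)[-d_\mu]$. Finally
$d_{\mu+\nu}-d_\mu=2\pair\rho\nu$.
\end{proof}

We also need a form of the Bernstein relations, obtained by the computation of
\cite{Lu2}. Let $\alpha$ be a simple root, $s$ its reflection and $\eta$ the
fundamental coweight dual to it. There is an exact sequence
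\[
0\to C_s\to\nabla_s\xrightarrow{\epsilon}\delta\to0,
\]
where $C_s$ is the constant perverse sheaf on $\overline{\Fl}_s$, and
$\Xi*C_s=0$.

If $s\chi=\chi$, then $\Theta_\chi$ commutes with $C_s$, $\nabla_s$ and
$\Delta_s$. To see this one reduces to $\chi$ dominant, where
$s\vp^\chi=\vp^\chi s$ and lengths add.

Put $y=\vp^\eta s$. Then $\vp^\eta=ys$ and $\vp^{s\eta}=sy$ have length
$l(y)+1$, and $sys$ has length $l(y)+2$. The coweight $\eta+s\eta$ is dominant,
and $\vp^{\eta+s\eta}=y^2$ has length $2l(y)$. Thus
$\Theta_\eta*\Theta_{s\eta}\simeq\nabla_y*\nabla_y$, and we get
\begin{equation}\label{bern}
\Theta_\eta\simeq\nabla_y*\nabla_s,\qquad\Theta_{s\eta}\simeq\Delta_s*\nabla_y.
\end{equation}

\begin{lemma}\label{strings}
Let $\cG$ be $\Xi$ or $\omega$. Let $\Gamma$ be a finite set of coweights which,
for $\gamma\in\Gamma$ and $\alpha\in J$, contains the $\alpha^\vee$-string from
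$\gamma$ to $s_\alpha\gamma$. For $\gamma\in\Gamma$, the object
$\cG*\Theta_\gamma$ lies in the triangulated category generated by either of the
following families, where $w\in W_J$ and $\gamma'\in\Gamma$:
\begin{enumerate}
\item the $\cG*\Theta_{\gamma'}*\Delta_w$ with $\gamma'$ antidominant for $J$;
\item the $\cG*\Theta_{\gamma'}*\nabla_w$ with $\gamma'$ dominant for $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=\pair\alpha\gamma\ge0$. We claim that $\Theta_\gamma*\Delta_s$ is
generated by $\Delta_s*\Theta_{s\gamma}$ and the $\Theta_{\gamma-j\alpha^\vee}$
with $1\le j\le n$. This holds for $n=0$. To pass from $\gamma-\eta$ to
$\gamma$, convolve on the left with $\Theta_\eta$. Then use the relation
$\Theta_\eta*\Delta_s\simeq\nabla_s*\Theta_{s\eta}$, which follows from
\eqref{bern}, and the fact that $\nabla_s$ is generated by $\Delta_s$ and
$\delta$.

Since $\cG*\Delta_s$ is a shift of $\cG$, for $n>0$ the object
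$\cG*\Theta_\gamma*\Delta_s$ is generated by the
$\cG*\Theta_{\gamma-j\alpha^\vee}$ with $1\le j\le n$. The category generated by
family 1 is stable under $*\nabla_s$ for $\alpha\in J$. Induction on the height
of $\gamma$ now proves the first assertion.

For the second, replace $\eta$ by $s\eta$, reverse the signs, and exchange
$\Delta$ and $\nabla$. The relation to use is
$\Theta_{s\eta}*\nabla_s\simeq\Delta_s*\Theta_\eta$.
\end{proof}

\section{Study of $\dU$}

We recall two further facts. The first is due to Gaitsgory \cite{Ga} and to
Arkhipov and Bezrukavnikov \cite{AB}; see \cite[Chapters 2--5]{AR} for general
coefficients. For the second see \cite{Ve} and \cite[\S5.2]{AB}.

\begin{itemize}
\item[(D)] There is an exact monoidal functor $\cZ$ from $\dG$-lattices to
$I$-equivariant perverse sheaves on $\Fl$, with $\pi_!\cZ(V)=\cS(V)$.
Convolution with $\cZ(V)$ is t-exact. The functor is central: there are
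isomorphisms $\cZ(V)*\cG\simeq\cG*\cZ(V)$, natural in $V$ and in
$\cG\in D_I^b(\Fl)$, and compatible with the tensor structure and the symmetry
of representations.

The sheaf $\cZ(V)$ has a filtration with graded pieces
$\Theta_\gamma\otimes V(\gamma)$, the highest weights being quotients. Such
filtrations are functorial, and $\operatorname{gr}$ is a monoidal functor to
$\dT$-modules. With $H=\dG\times\dT$, the formula
$\tilde\cZ(V\boxtimes\gamma)=\cZ(V)*\Theta_\gamma$ defines a monoidal functor on
$H$-lattices, and $\operatorname{gr}\tilde\cZ$ is restriction to the diagonal
torus.

\item[(E)] Fix a generator of $\mathbb Z_\ell(1)$. Loop rotation gives every
$I$-equivariant perverse sheaf a monodromy automorphism $\mathsf m$. It commutes
with all morphisms and is compatible with convolution. It is trivial exactly
when the sheaf is equivariant for loop rotation, as the $\Theta_\gamma$ are.
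\end{itemize}

We use the usual stable enhancements of all derived categories. An exact functor
out of $K^b(\cC)$, for $\cC$ additive, is then determined by its restriction to
$\cC$.

Let $\cO(\gamma)$ denote the structure sheaf of $\dU$ twisted by the character
$\gamma$ of $\dB$, and let $e^*$ denote the derived fibre at the unit.

\begin{lemma}\label{lines}
Every $\cE\in D^b\Coh(\dU/\dB)$ is a successive extension of the objects
$\cO(\gamma)\otimes_\Lambda(e^*\cE)(\gamma)$.
\end{lemma}

\begin{proof}
The augmentation ideal of $\Lambda[\dU]$ has weights of positive height. Let
$\gamma$ be a weight of $H^\bullet(e^*\cE)$ of minimal height. By the graded
Nakayama lemma, $H^\bullet(\cE)$ has no weight of smaller height, and the
$\gamma$-weight spaces of $\cE$ and $e^*\cE$ agree. The normalized cochain
complex of $\dU$ then shows that
$\mathrm R\!\Hom(\cO(\gamma),\cE)=(e^*\cE)(\gamma)$. The cone of the evaluation
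map has one weight fewer in its fibre, and we conclude by induction.
\end{proof}

\begin{proposition}\label{functor}
There is an exact monoidal functor $F:D^b\Coh(\dU/\dB)\to D^b_I(\Fl)$ with
$F(V\otimes\cO(\gamma))=\cZ(V)*\Theta_\gamma$. It takes the tautological
automorphism of $V\otimes\cO$ to $\mathsf m$.
\end{proposition}

\begin{proof}
Call a morphism $f:\tilde\cZ(E)\to\tilde\cZ(E')$ \emph{symmetric} if, for every
$H$-lattice $E''$, the symmetry of $H$-lattices intertwines $f*\mathrm{id}_{E''}$
and $\mathrm{id}_{E''}*f$. The symmetric morphisms $\delta\to\tilde\cZ(E)$ form
a left exact, lax symmetric monoidal functor of $E$. This functor is therefore
$E\mapsto(E\otimes A)^H$ for a commutative $H$-algebra $A$. By duality, the
category of symmetric morphisms is that of the equivariant $A$-modules
$E\otimes A$.

Consider $\mathsf m$ and the highest weight projections
$b_\kappa:\cZ(V_\kappa)*\Theta_{-\kappa}\to\delta$. They are symmetric. For
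$E''$ a $\dG$-lattice, this follows from naturality of the central structure.
For $E''=\gamma$ and $\mathsf m$, it follows from (E). For $E''=\gamma$ and
$b_\kappa$, it holds because a morphism to $\Theta_\gamma$ from an object with
all weights $\le\gamma$ is determined by its $\operatorname{gr}$. This last
remark also shows that the $b_\kappa$ are compatible with the products
$V_\kappa\otimes V_{\kappa'}\to V_{\kappa+\kappa'}$.

Moreover, $\mathsf m$ is a tensor automorphism and $b_\kappa\mathsf m=b_\kappa$.
We thus get an equivariant map
\[
\operatorname{Spec}A\longrightarrow
\cY=\Bigl\{(g,x)\in\dG\times\operatorname{Spec}\bigoplus_\kappa V_\kappa:
\ gx=x\Bigr\}.
\]
The second factor contains $\dG/\dU$ as an open set, with base point $x_0$. Its
inverse image $\cY^\circ\subset\cY$ satisfies $\cY^\circ/H=\dU/\dB$.

Let $\cP$ be the bounded homotopy category of the sheaves $E\otimes\cO_\cY$.
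Totalization gives a monoidal functor $\cP\to D_I^b(\Fl)$. If a complex is exact
on $\cY^\circ$, its fibre at $(1,x_0)$ is exact. That fibre is the
$\operatorname{gr}$ of the corresponding complex of perverse sheaves, which is
therefore exact too. So the functor factors through the quotient of $\cP$ by
such complexes.

It remains to identify this quotient with $D^b\Coh(\dU/\dB)$, without assuming
$H$ linearly reductive. The latter category is the quotient of
$K^b\Coh(\cY/H)$ by the complexes $D$ that are exact on $\cY^\circ$. By
Verdier's criterion, full faithfulness follows from this claim: every
$f:C\to D$ with $C\in\cP$ becomes null-homotopic after composition with some
$C'\to C$ in $\cP$ that is a quasi-isomorphism on $\cY^\circ$.

Let $j$ be the largest degree with $f^j\ne0$. Then $f^j$ takes values in cycles,
so it lifts to $D^{j-1}$ locally on $\cY^\circ$. Choose an equivariant
surjection
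\[
E\otimes\cO_\cY\longrightarrow
\{(a,h)\in\cO_\cY\oplus\mathcal Hom(C^j,D^{j-1}):\ dh=af^j\}.
\]
Its first component is surjective on $\cY^\circ$. So the Koszul complex
$\mathcal K=(\cdots\to\wedge^2E\otimes\cO_\cY\to E\otimes\cO_\cY)$ resolves
$\cO_\cY$ there. Its second component is a homotopy from
$\mathcal K\otimes C\to D$ to a map that vanishes in degrees $\ge j$. Since $D$
is bounded, finitely many repetitions prove the claim.

Essential surjectivity follows from Lemma \ref{lines}.
\end{proof}

Put $\Phi(\cE)=\Xi*F(\cE\otimes\cO(-\drho))$. Then
\[
\Phi(\cO(\gamma))=\Xi_\gamma,\qquad\Phi(\cE\otimes\cE')=\Phi(\cE)*F(\cE').
\]
By Lemma \ref{lines}, $\Phi$ takes coherent sheaves into $\pD^{\le0}$. Also,
\begin{equation}\label{amp}
\Phi(\cE)\in\pD^{[-a,0]}\quad
\text{if $e^*\cE$ has free cohomology in degrees $[-a,0]$.}
\end{equation}

Keep the notation $\alpha,s,\eta,y$ of \eqref{bern}. The simple root coordinate
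on $\dU$ attached to $\alpha$ is a morphism
$x_\alpha:\cO(\eta)\to\cO(s\eta)$. Its zero scheme is $\dU_{\{\alpha\}}$.

\begin{lemma}\label{regular}
The cone of $\Xi*F(x_\alpha)$ is $\Xi*\nabla_y*C_s[1]$.
\end{lemma}

\begin{proof}
By \eqref{bern}, convolution with $\nabla_s$ identifies
$\Hom(\Theta_\eta,\Theta_{s\eta})$ with
$\Hom(\nabla_s*\nabla_y*\nabla_s,\nabla_y)$. The complexes $C_s*\nabla_{ys}$ and
$\nabla_y*C_s$ lie in $\pD^{\le0}$. Their stalks at $y$ equal their stalks at
$sy$ and $ys$ respectively, and so lie in degrees $<-l(y)$. They therefore have
no morphisms of degree $\le0$ to $\nabla_y$. It follows that our $\Hom$ module
is free of rank one on $\epsilon*\mathrm{id}*\epsilon$. As $\Xi*\epsilon$ is an
isomorphism, it suffices to prove that $F(x_\alpha)$ is a generator.

Suppose it is not. Let $Q$ be the quotient $\dB$-module of $V_\eta$ with weights
$\eta$ and $s\eta$. Then $\mathcal Q=F(Q\otimes\cO)$ is a quotient of
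$\cZ(V_\eta)$ and sits in an exact sequence
\begin{equation}\label{ext}
0\to\Theta_{s\eta}\to\mathcal Q\to\Theta_\eta\to0 .
\end{equation}
By Proposition \ref{functor}, $\mathsf m-1$ acts on $\mathcal Q$ through a
multiple of $F(x_\alpha)$. We replace $\Lambda$ by its residue field. Then
$\mathsf m=1$ on $\mathcal Q$, so \eqref{ext} is equivariant for $I\rtimes\Gm$.

Let $\Sigma=\Fl_y\cup\Fl_{ys}\cup\Fl_{sy}$. Suppose that $y\le\vp^\gamma$ for a
weight $\gamma$ of $V_\eta$. Comparing lengths shows that $\gamma\in W\eta$ and
that $\vp^\gamma$ differs from $y$ by an affine reflection. This reflection has
linear part $s$, so $\gamma\in\eta+\mathbb Z\alpha^\vee$. Hence $\gamma$ is
$\eta$ or $s\eta$. Thus $\Sigma$ is open in the support of $\cZ(V_\eta)$, and
all the other graded pieces vanish on $\Sigma$.

It follows that $\mathcal Q|_\Sigma=\cZ(L)|_\Sigma$, where $L$ is the simple
module of highest weight $\eta$. This sheaf is self-dual, because $\cZ$ is a
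nearby cycle functor. Furthermore $\Theta_\eta=\nabla_{ys}$, and \eqref{bern}
gives $\Theta_{s\eta}|_\Sigma=\Delta_{sy}|_\Sigma$.

The two branches of $\Sigma$ are smooth and meet along the divisor $\Fl_y$. The
torus $T\times\Gm$ acts on the two normal directions by the characters
$a=\pm y(\alpha)=\pm\alpha\pm\hbar$ and $a'=\pm\alpha$, where $\hbar$ is the
basic character of $\Gm$. These are linearly independent over $\Lambda$, since
$G$ is adjoint. In the equivariant category of a point, let $E_a$ be the cone of
$a:\Lambda[-2]\to\Lambda$. The stalk of $\nabla_{ys}$ at $y$ is $E_a[l(y)+1]$,
and the $!$-restriction of $\Delta_{sy}$ to $\Fl_y$ is $E_{a'}[l(y)]$. Therefore
\[
\Ext^1_{I\rtimes\Gm}(\nabla_{ys}|_\Sigma,\Delta_{sy}|_\Sigma)
=\Hom(E_a,E_{a'})
=\ker\bigl(\Lambda\xrightarrow{a}H^2_{T\times\Gm}(\mathrm{pt})/\Lambda a'\bigr)
=0 .
\]
So $\mathcal Q|_\Sigma=(\nabla_{ys}\oplus\Delta_{sy})|_\Sigma$. By
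Krull--Schmidt this sheaf is not self-dual, a contradiction.
\end{proof}

\section{Study of $\dU_J$}

In this section $J$ is any set of simple roots. Factor $\pi$ through the partial
affine flag variety of type $J$:
\[
\Fl\xrightarrow{\ p\ }\Fl_J\xrightarrow{\ \pi_J\ }X .
\]
The fibres of $p$ are flag varieties of dimension $r_J$. The functor
$p^![-r_J]$ is t-exact and conservative. On perverse sheaves it is fully
faithful \cite[4.2.5]{BBD}, and its image is stable under extensions because the
fibres have no $H^1$.

Call a complex \emph{$J$-constant} if its cohomology sheaves come from $\Fl_J$.
Equivalently, its perverse cohomology sheaves lie in the image of $p^![-r_J]$.

A complex that is $\{\alpha\}$-constant for each $\alpha\in J$ is $J$-constant.
Indeed, consider the Bott--Samelson resolution of a fibre of $p$ by chains
$(x_0,\dots,x_n)$ with $x_0$ fixed. The pull-backs of a cohomology sheaf by
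consecutive projections are isomorphic, so all of them are constant. The last
projection is proper and surjective with connected fibres, so the sheaf is
constant on the fibre of $p$.

Let $\cO_J$ be the structure sheaf of $\dU_J$. We also regard sheaves on
$\dU_J/\dP_J$ as sheaves on $\dU/\dB$. By global generation on $\dG/\dP_J$, each
$\dP_J$-lattice is a quotient of some $V\otimes\chi$, where $V$ is a
$\dG$-lattice and $\chi$ is an antidominant character of $\dP_J$. Every coherent
sheaf on $\dU_J/\dP_J$ therefore has a left resolution, possibly infinite, by
sheaves $V\otimes\cO_J(\chi)$ of this kind. We call them \emph{basic}.

If such a resolution is cut off after $n$ terms, $\Phi$ takes the remainder into
$\pD^{\le-n}$. So the resolution computes $\Phi$ in any given range of degrees.
We refer to this as \emph{truncation}.

\begin{proposition}\label{descent}
\begin{enumerate}
\item For every coherent sheaf $\cE$ on $\dU_J/\dP_J$, the complex $\Phi(\cE)$
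is $J$-constant.
\item For a basic sheaf,
$\Phi(V\otimes\cO_J(\chi))\simeq p^!p_!\Phi(V\otimes\cO(\chi))$. Under this
isomorphism, restriction from $\dU$ to $\dU_J$ goes to the unit of adjunction.
\item If $\cE$ is a vector bundle on $\dU_J/\dP_J$, then $\Phi(\cE)[-r_J]$ is
perverse.
\end{enumerate}
\end{proposition}

\begin{proof}
1. We may assume $J=\{\alpha\}$. Lemma \ref{regular} says that
$\Phi(\cO_J(s\eta+\drho))$ has the form $\cG*C_s$. The object $C_s$ commutes
with $\cZ(V)$, and with $\Theta_\chi$ when $s\chi=\chi$. So the image of every
basic sheaf has this form, and is $J$-constant. The general case follows by
truncation.

2. First let $V=\Lambda$, and put $\cG=\Phi(\cO_J(\chi))$ and
$\gamma_0=\chi-\drho$. Let $\Gamma$ be the intersection of
$\gamma_0+\mathbb ZJ^\vee$ with the convex hull of $W_J\gamma_0$. The cohomology
of $e^*\cO_J$ is the exterior algebra on $\operatorname{Lie}(\dU/\dU_J)^*$. Its
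weights are the sums of distinct positive coroots in $\mathbb ZJ^\vee$. By Lemma
\ref{lines}, $\cG$ is generated by the $\Xi*\Theta_\gamma$ with
$\gamma\in\Gamma$. By the same lemma and \eqref{orth}, the restriction map
$\Xi_\chi\to\cG$ gives
\begin{equation}\label{one}
\Hom^\bullet(\Xi_\chi,\cG)=\Lambda .
\end{equation}

If $\gamma\in\Gamma$ is antidominant for $J$, then it is antidominant, because
$\gamma-\gamma_0\in\mathbb NJ^\vee$. So $\Xi*\Theta_\gamma$ is extended by zero
from the open $I^+$-orbit $O_\gamma$ in $K\vp^\gamma I/I$. By Lemma
\ref{strings}, the stalks of $\cG$ vanish outside the sets $p^{-1}p(O_\gamma)$
for such $\gamma$.

Suppose that $\gamma\ne\gamma_0$. Then $s_\alpha\gamma=\gamma$ for some
$\alpha\in J$, since otherwise $\gamma-\gamma_0$ would be a nonzero
$J$-antidominant element of $\mathbb NJ^\vee$. Let $w\vp^\gamma$ be the
$T$-fixed point of $O_\gamma$. The point $w\vp^\gamma s_\alpha=ws_\alpha\vp^\gamma$
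lies in the same fibre of $p$ and in the same $K$-orbit, but not in $O_\gamma$.
By (C), $\cG$ vanishes there. Since $\cG$ is $J$-constant and Whittaker, it
vanishes on all of $p^{-1}p(O_\gamma)$.

Thus $\cG$ is extended by zero from $p^{-1}p(O_{\gamma_0})$, where its
cohomology sheaves are pull-backs of Whittaker local systems. The orbit
$O_{\gamma_0}$ is a section of $p$ over $p(O_{\gamma_0})$, and \eqref{one}
computes the $!$-restriction of $\cG$ to this section. By purity, $\cG$ has a
single cohomology sheaf, free of rank one, and
$\cG\simeq p^*p_!\Xi_\chi[2r_J]=p^!p_!\Xi_\chi$. The restriction map and the
unit both generate \eqref{one}, so we can rescale the isomorphism to match them.

The functor $p^!p_!$ is right convolution with the dualizing complex $\omega_J$
of the base fibre of $p$. Its unit is induced by $\delta\to\omega_J$. The case
of general $V$ now follows from the centrality of $\cZ(V)$.

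3. By part 2, the image of a basic sheaf is $p^!p_!\Xi_\chi*\cZ(V)$. It lies in
$\pD^{\le-r_J}$, because $p_!\Xi_\chi$ is a standard sheaf. Truncation gives the
same bound for $\Phi(\cE)$. The opposite bound is \eqref{amp}.
\end{proof}

Taking for $J$ the set of all simple roots and using \eqref{push}, we obtain
\begin{equation}\label{sky}
\Phi(e_*V)\simeq\pi^!(\cW*\cS(V))\qquad\text{for every $\dG$-lattice $V$.}
\end{equation}

Now let $J$ be arbitrary again. By parts 1 and 3, the restriction of $\Phi$ to
vector bundles on $\dU_J/\dP_J$ has the form $p^!\Phi_J$, where $\Phi_J$ takes
values in perverse Whittaker sheaves on $\Fl_J$. The functor $\Phi_J$ is exact.
As $\dU_J$ is regular and has enough equivariant vector bundles, $\Phi_J$
extends to $D^b\Coh(\dU_J/\dP_J)$, and $p^!\Phi_J\simeq\Phi$ there.

\begin{proposition}\label{homs}
For every $\cE\in D^b\Coh(\dU_J/\dP_J)$ and every $\dP_J$-lattice $L$, the map
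\[
\Ext^\bullet_{\dU_J/\dP_J}(\cE,e_*L)\longrightarrow
\Hom^\bullet(\Phi_J\cE,\Phi_Je_*L)
\]
is an isomorphism.
\end{proposition}

\begin{proof}
For fixed $L$, truncation reduces the statement to basic $\cE$.

First let $J=\emptyset$. Filtering $L$ and twisting by characters, we may assume
$L=\Lambda$. The Weyl modules generate the bounded derived category of
representations of $\dG$, so we may take $\cE=V^!_{\kappa'}\otimes\cO(-\kappa)$
with $\kappa$ and $\kappa'$ dominant. By Kempf's theorem, the source is
$\Ext^\bullet_{\dG}(V^!_{\kappa'},V_\kappa)$ \cite[II.4]{Ja}. By \eqref{push},
\eqref{sky} and (A), the target is
\[
\Hom^\bullet\bigl(\cW*\cS(V^!_{\kappa'}\otimes(V_\kappa)^*),\cW\bigr)
=\Hom^\bullet(\cW^!_{\kappa'},\cW_\kappa^*).
\]
Both vanish if $\kappa'\ne\kappa$.

If $\kappa'=\kappa$, the source is free of rank one on the composite
$\cE\to\cO\to e_*\Lambda$. The kernel of the first map is generated by sheaves
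$\cO(\gamma)$ with $\gamma<0$, and that of the second by sheaves $\cO(\gamma)$
with $\gamma>0$. By \eqref{orth}, these two maps identify the target with
$\Hom^\bullet(\Xi_0,\Xi_0)=\Lambda$, and the composite goes to the identity.

Now let $J$ be general. Put $\cE=V\otimes\cO_J(\chi)$ and
$\tilde\cE=V\otimes\cO(\chi)$. There is a commutative square
\[
\begin{array}{ccc}
\Ext^\bullet_{\dU_J/\dP_J}(\cE,e_*L)&\longrightarrow&
\Hom^\bullet(\Phi_J\cE,\Phi_Je_*L)\\[2pt]
\downarrow&&\downarrow\\[2pt]
\Ext^\bullet_{\dU/\dB}(\tilde\cE,e_*L)&\longrightarrow&
\Hom^\bullet(\Phi\tilde\cE,p^!\Phi_Je_*L).
\end{array}
\]
The left arrow is the restriction
$\Ext^\bullet_{\dP_J}(V\otimes\chi,L)\to\Ext^\bullet_{\dB}(V\otimes\chi,L)$,
which is an isomorphism \cite[II.4.7]{Ja}. By Proposition \ref{descent},
$\Phi_J\cE=p_!\Phi\tilde\cE$, and the right arrow is the adjunction isomorphism.
The bottom arrow is an isomorphism by the case $J=\emptyset$.
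\end{proof}

\section{Study of $X_\lambda^J$}

Let $\lambda$, $J\supset J_\lambda$ and $V$ be as in Theorem \ref{main}. Put
\[
\Gamma=\{\gamma:\ \vp^\gamma\in\bar X_\lambda,\ \lambda-\gamma\in\mathbb NJ^\vee\},
\qquad O=\bigcup_{\gamma\in\Gamma}K\vp^\gamma I/I .
\]
The set $\Gamma$ satisfies the hypothesis of Lemma \ref{strings}. For
$\gamma\in\Gamma$ and a simple root $\alpha\notin J$, we have
\begin{equation}\label{pos}
\pair\alpha\gamma\ge\pair\alpha\lambda>0 .
\end{equation}

\begin{lemma}\label{open}
The set $O$ is the inverse image of an open subset $O_J$ of
$\pi_J^{-1}(\bar X_\lambda)$. The map $\pi_J$ induces a smooth surjection
$f:O_J\to X_\lambda^J$ whose fibres are affine spaces.
\end{lemma}

\begin{proof}
Let $\theta$ be the sum of the positive roots outside $\mathbb ZJ$. Let $E$ be
the Weyl module of $G$ with lowest weight $-\theta$, and let $v$ be a lowest
weight vector. The line of $v$ is stable under the negative parabolic subgroup
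$P_J^-$.

If $gK\in\bar X_\lambda$, then $\vp^{\pair\theta\lambda}g$ preserves $E[[\vp]]$.
The condition
\[
\vp^{\pair\theta\lambda}gv\not\equiv0\pmod\vp
\]
therefore defines a $K$-stable open subset $O_J$ of $\pi_J^{-1}(\bar X_\lambda)$.
For $g=\vp^\gamma$ the condition reads $\pair\theta\gamma=\pair\theta\lambda$,
that is, $\gamma\in\Gamma$. So $p^{-1}(O_J)=O$. By \eqref{pos}, every
$W_J$-orbit in $\Gamma$ contains a dominant element, so
$\pi_J(O_J)=X_\lambda^J$.

Let $\kappa\in\Gamma$ be dominant. Modulo $\vp$, the operator
$\vp^{\pair\theta\lambda}\vp^\kappa$ projects $E$ onto its weight spaces in
$-\theta+\mathbb NJ_\kappa$. By \eqref{pos} we have $J_\kappa\subset J$, so the
only such weight is $-\theta$. The fibre of $f$ over $\vp^\kappa$ is therefore
the set of $g\in G/P_J^-$ for which $gv$ has a nonzero component along $v$. This
is the big cell.
\end{proof}

Let $j:O_J\to\Fl_J$ and $u:X_\lambda^J\to X$ be the inclusions.

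\begin{proposition}\label{image}
We have $\Phi_J(e_*(V_\mu\otimes V^J))\simeq\cW_\mu^**j_*j^*\pi_J^!\cS(V)$.
\end{proposition}

\begin{proof}
For a $\dP_J$-lattice $L$, put $\Psi(L)=\omega*F(L\otimes\cO)\in D_K^b(\Fl)$. By
\eqref{sky} and (A), there is a natural isomorphism
\begin{equation}\label{factor}
\Phi(e_*(V_\mu\otimes L))\simeq\cW_\mu^**\Psi(L).
\end{equation}
Centrality gives $\Psi(V)\simeq\pi^!\cS(V)$. This isomorphism is $K$-equivariant,
since the objects are perverse up to shift.

\emph{Step 1. The map $\Psi(V)\to\Psi(V^J)$ identifies its target with the
$*$-extension of $\Psi(V)|_O$.}

Its cone is generated by the $\omega*\Theta_\gamma$, where $\gamma\notin\Gamma$
is a weight of $V$. Such an object is supported on the closure of
$K\vp^\gamma I/I$, which does not meet the open set $O$. So the map is an
isomorphism on $O$.

The object $\Psi(V^J)$ is generated by the $\omega*\Theta_\gamma$ with
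$\gamma\in\Gamma$. By Lemma \ref{strings} and \eqref{pos}, it is generated by
the $\omega*\nabla_{\vp^\kappa}*\nabla_w$ with $\kappa\in\Gamma$ dominant and
$w\in W_J$. Each of these is a $*$-direct image under a map that factors through
$O$. This proves Step 1.

\emph{Step 2. Descent to $\Fl_J$.}

Since $\Psi(V^J)$ need not be perverse up to shift, we use a resolution. Let
$\cC$ be the category of finite sums of $\dP_J$-lattices $V'\otimes\chi$, where
$V'$ is a $\dG$-lattice and $\chi$ is a \emph{dominant} character of $\dP_J$.

For such $\chi$, we have $K\times^I\Fl_{\vp^\chi}=K\vp^\chi I/I$. So
$\omega*\Theta_\chi[-r]$ is the $*$-extension of the constant perverse sheaf on
this orbit. It is perverse by (B). It comes from $\Fl_J$, because the orbit is a
union of fibres of $p$. Now
\[
\Psi(V'\otimes\chi)\simeq\omega*\Theta_\chi*\cZ(V')\simeq
\cS(V')*\omega*\Theta_\chi .
\]
Hence $\Psi[-r]$ takes $\cC$ to $J$-constant perverse sheaves. It follows that
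$\Psi\simeq p^!\Psi_J$ on $K^b(\cC)$, for an exact functor $\Psi_J$ with
$\Psi_J(V)=\pi_J^!\cS(V)$.

For $L=V'\otimes\chi$, the left side of \eqref{factor} is
$\pi^!\cW*\Theta_\chi*\cZ(V_\mu\otimes V')$. It lies in $\pD^{\le-r}$ by (B) and
(D), and in $\pD^{\ge-r}$ by \eqref{amp}. So \eqref{factor} descends on $\cC$,
and hence on $K^b(\cC)$:
\begin{equation}\label{factorJ}
\Phi_J(e_*(V_\mu\otimes C))\simeq\cW_\mu^**\Psi_J(C).
\end{equation}

Dualizing a left resolution of $(V^J)^*$ gives, for each $n$, an exact sequence
of lattices
\[
0\to V^J\to C^0\to\cdots\to C^n\to L\to0,\qquad C^i\in\cC .
\]
It defines a triangle $V^J\to C\to L[-n]$. On lattices, both $\Psi$ and
$\Phi e_*$ take values in $\pD^{[-2r,0]}$. Convolution with $\cW_\mu^*$ has
finite amplitude. Take $n$ large and even, and put
$\cG={}^p\tau_{\le n/2}\Psi_J(C)$. This truncation removes exactly the
contribution of $L[-n]$, and the same holds on both sides of \eqref{factorJ}.
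We obtain
\[
p^!\cG\simeq\Psi(V^J),\qquad
\Phi_J(e_*(V_\mu\otimes V^J))\simeq\cW_\mu^**\cG .
\]

The map $V\to C$ induces a map $\pi_J^!\cS(V)\to\cG$, whose pull-back by $p$ is
the map of Step 1. Being an isomorphism on $O_J$, and being a $*$-extension from
$O_J$, can both be checked after applying $p^!$. Therefore
$\cG\simeq j_*j^*\pi_J^!\cS(V)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The objects in \eqref{sky} are perverse up to shift, so that isomorphism
descends. It gives $\Phi_J(e_*V^!_{\mu+\nu})\simeq\pi_J^!\cW^!_{\mu+\nu}$. The
functor $\pi_J^!$ is a shift of $\pi_J^*$, and $\pi_{J*}$ commutes with left
convolution. Propositions \ref{homs} and \ref{image} therefore give
\[
\Ext^i_{\dU_J/\dP_J}\bigl(e_*V^!_{\mu+\nu},e_*(V_\mu\otimes V^J)\bigr)\simeq
\Hom^i\bigl(\cW^!_{\mu+\nu},\ \cW_\mu^**u_*f_*f^*u^*\cS(V)\bigr).
\]
By Lemma \ref{open} and base change, $f_!f^!\to\mathrm{id}$ is an isomorphism.
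By duality, so is $\mathrm{id}\to f_*f^*$. It remains to apply Lemma
\ref{integral} to $\cF=u_*u^*\cS(V)$, whose dual is $u_!u^*\DD\cS(V)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dolb}]
In both cases $\dU_J$ is $\dP_J$-equivariantly isomorphic to its Lie algebra
$\check{\mathfrak u}_J$, with $e$ corresponding to $0$. For $\GL_n$ the
isomorphism is $g\mapsto g-1$, and in characteristic zero it is the logarithm.
The differentials of the Koszul resolution vanish at the origin, so the group in
Theorem \ref{main} is
\[
\bigoplus_a\Ext^{i-a}_{\dP_J}\bigl(V^!_{\mu+\nu},\
V_\mu\otimes V^J\otimes\wedge^a\check{\mathfrak u}_J\bigr).
\]
In both cases $\check{\mathfrak g}$ has a perfect invariant form, which
identifies $\check{\mathfrak u}_J$ with the cotangent space of $\dG/\dP_J$.
Derived induction from $\dP_J$ to $\dG$ gives the first formula. For the second,
take $J=J_\lambda$ and $V=V_\lambda$. Then $V^J$ is the character $\lambda$, and
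$\cA_\lambda|_{X_\lambda}=\Lambda[2\pair\rho\lambda]$.
\end{proof}

\end{document}
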